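\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\Sg}{\mathrm{S}}
\newcommand{\moduli}[2]{\overline{M}_{#1,#2}}

\begin{document}

\title[Forms of moduli spaces of marked curves]
{Stable rationality and irrationality of forms of moduli spaces of marked curves of genus at most six}
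\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\moduli{g}{n}$ be the moduli space of stable $n$-pointed curves of genus $g$. Florence, Hoffmann and Reichstein found a range of pairs $(g,n)$ with $1\leqslant g\leqslant 5$ in which every twisted form of $\moduli{g}{n}$ is stably rational. They asked whether, in positive genus, stable rationality can depend on the form.

Over any field of characteristic $\neq 2$, we extend their range to $n\leqslant 8$ for $g=1$, to $n\leqslant 11$ for $g=2$, to $n=11,13,15$ for $g=4$, and to $n\leqslant 15$ for $g=6$. In characteristic $0$ we answer their question: for $(g,n)=(1,10)$, $(2,12)$, $(4,10)$, $(4,12)$, $(4,14)$ and $(5,14)$, the split form is stably rational, while some twisted form is not even retract rational. This determines the pairs with $1\leqslant g\leqslant 6$ for which all forms in characteristic $0$ are stably rational, apart from $(1,9)$, $(2,13)$ and $(5,13)$.
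\end{abstract}

\maketitle

\section{Introduction}

We write $M_{g,n}\subset\moduli{g}{n}$ for the moduli spaces of smooth and of stable curves of genus $g$ with $n$ marked points. An \emph{$F$-form} of $\moduli{g}{n}$ is a variety over the field $F$ that becomes isomorphic to $\moduli{g}{n}$ over a separable closure. This paper is about the following problem: for which pairs $(g,n)$ are all forms of $\moduli{g}{n}$ stably rational?

In genus $0$ the answer depends on the parity of $n\geqslant5$. Florence and Reichstein~\cite{fr} showed that all forms are rational for odd $n$, and that for even $n$ some are not retract rational; see also~\cite{htz}. In positive genus the best result we know of is the following.

\begin{thm}[Florence, Hoffmann, Reichstein~\cite{fhr}]\label{thm.fhr}
Over a field $F$ of characteristic $\neq2$, all $F$-forms of $\moduli{g}{n}$ are stably rational for $(g,n)=(1,3)$, $(1,4)$, $(2,2)$, $(2,3)$, and for $g=3,4,5$ with $1\leqslant n\leqslant 14,9,12$, respectively.
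\end{thm}

More is known about the split spaces over $\mathbb C$. For $g=1,\dots,6$, the variety $M_{g,n}$ is rational if $1\leqslant n\leqslant 10,12,14,15,12,8$, respectively, by work of Belorousski, Casnati--Fontanari and Ballico--Casnati--Fontanari \cite{bel,cf,bcf}. It is not unirational if $n\geqslant 11,14,15,16,15,16$, respectively. This is due to Belorousski~\cite{bel} for $g=1$, Schwarz~\cite{schwarz} for $g=2$, de~Preter~\cite{dp} for $g=3$, and Logan~\cite{logan} for $g=4,5,6$.

Our two main results nearly close the gap between these bounds and Theorem~\ref{thm.fhr}.

\begin{thm}\label{thm.pos}
Let $F$ be a field of characteristic $\neq 2$. All $F$-forms of $\moduli{g}{n}$ are stably rational over $F$ in each of the following cases:

\smallskip
$g=1$ and $3\leqslant n\leqslant 8$,

\smallskip
$g=2$ and $2\leqslant n\leqslant 11$,

\smallskip
$g=3$ and $1\leqslant n\leqslant 14$,

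\smallskip
$g=4$ and either $1\leqslant n\leqslant 9$ or $n=11,13,15$,

\smallskip
$g=5$ and $1\leqslant n\leqslant 12$,

\smallskip
$g=6$ and $1\leqslant n\leqslant 15$.
\end{thm}

\begin{thm}\label{thm.neg}
Every field $k$ of characteristic $0$ has an extension $F$ with the following property. If $(g,n)$ is one of
\[ (1,10),\quad (2,12),\quad (4,10),\quad (4,12),\quad (4,14),\quad (5,14), \]
then $\moduli{g}{n}$ is stably rational over $F$, but has an $F$-form which is not retract rational, and hence not stably rational, over $F$.
\end{thm}

The table lists the values of $n$ covered by each result.

\begin{center}
\small
\begin{tabular}{c|c|c|c|c|c}
$g$ & Thm.~\ref{thm.fhr} & Thm.~\ref{thm.pos} & Thm.~\ref{thm.neg} & not unirational & undecided\\
\hline
1 & 3--4 & 3--8 & 10 & $\geqslant 11$ & 9\\
2 & 2--3 & 2--11 & 12 & $\geqslant 14$ & 13\\
3 & 1--14 & 1--14 & & $\geqslant 15$ & \\
4 & 1--9 & 1--9, 11, 13, 15 & 10, 12, 14 & $\geqslant 16$ & \\
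5 & 1--12 & 1--12 & 14 & $\geqslant 15$ & 13\\
6 & & 1--15 & & $\geqslant 16$ &
\end{tabular}
\end{center}

\noindent
The pairs $(1,1)$, $(1,2)$ and $(2,1)$ are treated in~\cite{fhr}, and we exclude them throughout.

\begin{cor}
Let $1\leqslant g\leqslant 6$ and $n\geqslant1$, with $(g,n)\neq(1,9)$, $(2,13)$, $(5,13)$. All forms of $\moduli{g}{n}$ over all fields of characteristic $0$ are stably rational if and only if $(g,n)$ is listed in Theorem~\ref{thm.pos}. \qed
\end{cor}

We add four remarks.

\smallskip
(1) The introduction of~\cite{fhr} asks whether some $\moduli{g}{n}$ with $g\geqslant1$ and $2g+n\geqslant5$ has both stably rational and stably irrational forms. By Theorem~\ref{thm.neg} the answer is yes.

\smallskip
(2) The examples are explicit for $g\leqslant4$. For instance, over $F=k(a,c,d,e)$ put $R(x)=c(x^2-a)(x^2-e)$. The form of $\moduli{1}{10}$ attached to the \'etale algebra
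\[ F(\sqrt a)\times F\big(\sqrt{R(0)}\big)\times F\big(\sqrt{R(1)}\big)\times F\Big(\sqrt d,\sqrt{R(\sqrt d)}\Big) \]
is not retract rational.

\smallskip
(3) We do not settle the three pairs in the last column of the table, nor the analogue of Theorem~\ref{thm.neg} in odd characteristic. In characteristic $0$, all forms of $\moduli{1}{9}$ are unirational~\cite[Theorem 6.1]{dr}.

\smallskip
(4) Proposition~\ref{prop.five} shows that the forms of $\moduli{5}{13}$ and $\moduli{5}{14}$ in which one marked point is rational are stably rational. We have not found this in the literature even for the split forms.

\smallskip
Theorem~\ref{thm.pos} is proved in Section~\ref{sect.pos}. As in~\cite{fhr}, we add linear data to a marked curve until the parameter space becomes visibly rational. Theorem~\ref{thm.neg} is proved by reduction to an imperfect field of characteristic $2$, over which suitable configurations of inseparable points cannot move. We explain the method in Section~\ref{sect.strategy} and carry it out in Sections~\ref{sect.12}--\ref{sect.5}.

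\section{Preliminaries}

\subsection{Forms and \'etale algebras}
Let $F$ be a field of characteristic $\neq2$. An \'etale $F$-algebra $A$ of degree $n$ corresponds to an $\Sg_n$-torsor. We denote the twist of $M_{g,n}$ by this torsor by $M_{g,A}$. Massarenti and Fantechi--Massarenti~\cite{mas,fm} proved that $\Aut(\moduli{g}{n})=\Sg_n$ when $g,n\geqslant1$, $2g+n\geqslant5$ and $(g,n)\neq(2,1)$. Consequently, up to birational isomorphism, the $F$-forms of $\moduli{g}{n}$ are exactly the varieties $M_{g,A}$; see \cite[Section 2]{fhr}.

The marked curves without automorphisms form a smooth dense open subset $M^\circ_{g,A}$ of $M_{g,A}$, which carries a universal curve. For a field $K\supset F$, its $K$-points are pairs $(C,p)$, where $C$ is a curve over $K$ and $p\colon\Spec (A\otimes K)\to C$ is a closed embedding. We write $D$ for the image of $p$. If $A=\prod L_i$, then $p$ is a tuple of points $p_i\in C(L_i\otimes K)$, with images $D_i$.

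\subsection{Rationality}
If $S$ is a rational variety, then so is the Weil restriction $R_{A/F}S:=R_{A/F}(S_A)$; see \cite[Section 2.3]{fhr}. Vector bundles, their Grassmann bundles, and $\Gm$-torsors are rational over their base. A variety over an infinite field is \emph{retract rational} if the identity of some dense open subset factors through an open subset of an affine space. Stably rational varieties are retract rational.

To prove that a map between varieties of the same dimension, with irreducible target, is birational, we will reconstruct a general point from its image. The reconstruction will always take place over the field of definition of the image, which rules out inseparability.

\subsection{Curves through given points}

\begin{lem}\label{lem.interp}
Let $S$ be a geometrically integral surface over $F$. Let $\bbP^N$ be a linear system on $S$, and $U\subset\bbP^N$ a dense open subset consisting of smooth geometrically connected curves. Let $I_A$ be the variety of pairs $(C,p)$ with $C\in U$ and $p\colon\Spec A\hookrightarrow C$. If $n\leqslant N$, then $I_A$ is birational over $R_{A/F}S$ to $R_{A/F}S\times\bbP^{N-n}$.
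\end{lem}

\begin{proof}
The variety $I_A$ is smooth over $U$ with geometrically irreducible fibers, so it is irreducible. The sections defining the linear system restrict to an $N$-dimensional vector space on each $C\in U$. Hence $n$ general points of $C$ impose independent conditions. Over the open subset of $R_{A/F}S$ where the conditions are independent, the sections vanishing at $p$ form a vector bundle of rank $N+1-n$. Its projectivization and $I_A$ have a non-empty open subset in common.
\end{proof}

\section{Proof of Theorem~\ref{thm.pos}}\label{sect.pos}

Fix $A$ and write $M=M^\circ_{g,A}$. We only need to treat the pairs not covered by Theorem~\ref{thm.fhr}. We shrink $M$ whenever convenient.

\subsection{Genus $2$, $n\leqslant11$}
Let $X$ parametrize a point $(C,p)\in M$, a basis $x_0,x_1$ of $H^0(\omega_C)$, and a section $y\in H^0(\omega_C^3)$ outside $\Sym^3H^0(\omega_C)$. Then $X$ is open in a vector bundle over $M$. The sections embed $C$ in the total space $S$ of $\cO_{\bbP^1}(3)$, with equation
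\[ y^2+h(x_0,x_1)\,y+f(x_0,x_1)=0,\qquad \deg h=3,\quad \deg f=6. \]
These curves move in a linear system of dimension $11$. Conversely, on a smooth curve of this shape $\cO(1)\simeq\omega_C$, and the isomorphism is unique up to a scalar. Thus $X$ is a $\Gm$-torsor over a dense open subset of $I_A$. By Lemma~\ref{lem.interp}, $X$ is rational, so $M$ is stably rational.

\subsection{Genus $4$, $n\leqslant15$ odd}
The variety $X$ of canonically embedded marked curves in $\bbP^3$ is rational over $M$. A general such curve lies on a unique quadric $Q$, which is smooth, and the cubics cut out a linear system of dimension $15$ on $Q$. Apply Lemma~\ref{lem.interp} to the generic quadric. It shows that $X$ is rational over
\[ Y=\{(Q,p)\mid Q\subset\bbP^3\text{ a smooth quadric},\ p\in R_{A/F}Q\}. \]
Let $Y'$ parametrize triples $(Q,p,o)$ with $(Q,p)\in Y$ and $o\in Q$. Since $n$ is odd, the quadric $Q$ over $F(Y)$ has a point of odd degree. By Springer's theorem it has a rational point. Hence $Y'$ is rational over $Y$.

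On the other hand, the variety of pairs $(Q,o)$ is rational. Over its function field $Q$ is rational, and so is the Weil restriction of $Q$. Hence $Y'$ is rational, and $M$ is stably rational.

\subsection{Genus $6$, $n\leqslant15$}
We use the description of $M_6$ from~\cite{sb}. Let $S\subset\bbP^5$ be the split quintic del Pezzo surface. Its automorphism group is $\Sg_5$, and its ideal is generated by the five Pfaffians of a skew $5\times5$ matrix of linear forms. Form $I_A$ from the $15$-dimensional system $|-2K_S|$. Its smooth members $C$ are canonical curves of genus $6$.

The quadrics containing $C$ are spanned by the five Pfaffians and one further quadric $q$. No linear syzygy among them involves $q$, since $S$ is integral and non-degenerate. The linear syzygies given by the skew matrix involve the whole span of the Pfaffians. So this span, and with it $S$, can be reconstructed from $C$. As $\dim I_A=15+n=\dim M$, the map $I_A/\Sg_5\dasharrow M$ is birational.

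Let $\Sg_5$ permute the coordinates of $\bbA^5$. The quotient $(I_A\times\bbA^5)/\Sg_5$ is generically a vector bundle over $I_A/\Sg_5$. Its generic fiber over $\bbA^5/\Sg_5\simeq\bbA^5$ is the variety $I_A$ attached to a twisted form of $S$. Every quintic del Pezzo surface is rational~\cite{sd}, so this fiber is rational by Lemma~\ref{lem.interp}. Hence $M$ is stably rational.

\subsection{Genus $1$, $n=5,6$}
Lekili and Polishchuk~\cite{lp} study a modular compactification $\overline{\mathcal M}{}^\infty_{1,n}$ over $\mathbb Z$, whose definition is symmetric in the marked points. They show that it is $\bbP^5$ for $n=5$ and $\Gr(2,5)$ for $n=6$. Thus $M$ is birational to a form $Z$ of one of these two varieties.

The variety $I_A$ of marked plane cubics is rational by Lemma~\ref{lem.interp}, and it maps to $M_{1,A}$. By the Lang--Nishimura lemma, $Z(F)\neq\emptyset$. A projective homogeneous variety with a rational point is rational, so $M$ is rational.

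\subsection{Genus $1$, $n=7$}
Let $(C,D)$ be the generic marked curve, over $K=F(M)$. Over $\overline K$ there is a stable bundle of rank $2$ with determinant $\cO(D)$; see~\cite{atiyah}. It is globally generated, hence an extension of $\cO(D)$ by $\cO$. Since stability is open and $K$ is infinite, some geometrically stable extension $E$ of this kind is defined over $K$. Spread it out over $M$. We have
\begin{equation}\label{e.seven}
h^0(E)=7,\qquad H^0(E(-D))=0,\qquad H^0(\Sym^2E\,(-D))=0.
\end{equation}
The last equality holds because $\Sym^2E\,(-D)$ is the bundle of trace zero endomorphisms of $E$.

By the residue theorem, the image of $H^0(\det E)$ in $\det E|_D$ is the kernel of a linear form which is non-zero at each geometric point of $D$. Hence there are trivializations $\tau\colon E|_D\to A^2$ for which $\det\tau$ identifies this image with the kernel of the trace form $\operatorname{Tr}\colon A\to F$. (Here and below we omit extension of scalars from the notation.) Let $X\to M$ be the variety of such $\tau$. Its generic fiber is a trivial torsor under
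\[ \{\gamma\in\GL_2(A)\mid\det\gamma\in\Gm\}\simeq R_{A/F}\SL_2\rtimes\Gm . \]
So $X$ is rational over $M$, and $\dim X/\Gm=7+21=28$.

The subspace $V=\tau(H^0(E))$ of $A^2$ is Lagrangian for the symplectic form $\operatorname{Tr}\circ\det$. This defines a map from $X/\Gm$ to the Lagrangian Grassmannian, which is rational of dimension $28$. It remains to reconstruct $(C,p,\tau)$, with $\tau$ up to a scalar, from $V$.

The surjection $V\otimes A\to A^2$ defines seven lines in $\bbP^6$. They are the rulings over $D$ of the scroll $\Sigma=\bbP(E)\subset\bbP^6$. By~\eqref{e.seven}, every quadric containing these lines contains $\Sigma$. In characteristic $\neq2$, a linearly normal elliptic scroll of degree $7$ and invariant $-1$ is smooth and its ideal is generated by quadrics \cite[Theorem 4.2]{gp}. So we recover $\Sigma$. From it we recover $C$ as the scheme of lines on $\Sigma$, together with $E$ and $p$. Finally, $V\otimes A\to A^2$ gives $\tau$. Thus $X$ is rational, and $M$ is stably rational.

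\subsection{Genus $1$, $n=8$}
We will describe $M$ as the quotient of a rational variety by an involution, which is a form of Gale duality~\cite{ep}. A purely transcendental extension of $F$ does not affect stable rationality. We may therefore adjoin to $F$ the coordinates of a generic element $\theta$ of $A$. We show that $M$ then becomes rational.

\smallskip
\emph{Step 1: a double cover of $M$.} Let $E$ be the kernel of the map $\cO_C^2\to\cO_D$ given by $(u,w)\mapsto w-\theta u$. We claim that for general $(C,p)$, geometrically,
\[ E=L^{-1}\oplus L'^{-1},\qquad \deg L=\deg L'=4,\qquad L\not\simeq L', \]
where both summands are subbundles of $\cO_C^2$. This is an open condition on $(C,p,\theta)$, so one example suffices. Take separable maps $f,f'\colon C\to\bbP^1$ of degree $4$ belonging to different line bundles. After composing them with general automorphisms of $\bbP^1$, their graphs meet transversally in eight points, none of them poles. Take these points for $D$, and put $\theta=f|_D$. The two line subbundles of $\cO_C^2$ given by $f$ and $f'$ lie in $E$, and they span $E$ by comparing degrees. This proves the claim.

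The algebra $\End(E)$ now defines an \'etale double cover $\widetilde M\to M$, which parametrizes the choice of a summand. Equivalently, it parametrizes the maps $f\colon C\to\bbP^1$ of degree $4$ with $f|_D=\theta$. Note that $L\otimes L'\simeq\cO(D)$.

\smallskip
\emph{Step 2: a linear model.} Put $T=\langle1,\theta\rangle\subset A$. The linear forms $\lambda$ on $A$ that vanish at $1,\theta,\theta^2$ form, up to scalars, a $\bbP^4$. Let $Z$ be the variety of pairs $(\lambda,V)$, where $\lambda\in\bbP^4$, the bilinear form $\lambda(xy)$ is non-degenerate, $\dim V=4$, and $T\subset V\subset T^\perp$. It is irreducible of dimension $8$, with the involution $\sigma(\lambda,V)=(\lambda,V^\perp)$.

Given a point of $\widetilde M$, write $f=w/u$ and $f'=w'/u'$, with $u,w\in H^0(L)$ and $u',w'\in H^0(L')$. Trivialize $L|_D$ by $u$ and $L'|_D$ by $u'$. Then $H^0(L)$ and $H^0(L')$ become $4$-dimensional subspaces $V,V'$ of $A$ containing $T$. By the residue theorem, $H^0(L\otimes L')$ restricts to the kernel of a form $\lambda$ for which $\lambda(xy)$ is non-degenerate. Hence $V'=V^\perp$. We obtain a map $\widetilde M\to Z$ which carries the covering involution to $\sigma$.

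This map is birational. Indeed, $V$ determines the embedding of $D$ in $\bbP^3$ given by $L$. Since $L^2(-D)\simeq L\otimes L'^{-1}$ has no sections, the quadrics through $D$ are exactly the quadrics through $C$, and these cut out $C$. The subspace $T\subset V$ then gives $f$. So $M$ is birational to $Z/\sigma$.

\smallskip
\emph{Step 3: the quotient.} Over $K=F(\bbP^4)$, the space $W=T^\perp/T$ is a non-degenerate quadratic space of dimension $4$. The generic fiber of $Z\to\bbP^4$ is the Pl\"ucker quadric $\Gr(2,W)\subset\bbP(\Lambda^2W)$. On it, $\sigma$ is induced by the Hodge operator $*$, whose square is a non-zero scalar. The algebra $\Delta=K[*]$ is \'etale of degree $2$, and $\Lambda^2W$ is a free $\Delta$-module of rank $3$. Consider the $\sigma$-invariant map
\[ \Gr(2,W)\dasharrow R_{\Delta/K}\bbP^2,\qquad \omega\mapsto\Delta\omega . \]
Over $\overline K$ it sends $\omega_++\omega_-$ to $([\omega_+],[\omega_-])$, where $\omega_\pm$ are the components in the eigenspaces of $*$. The Pl\"ucker form is the orthogonal sum of non-degenerate forms on these eigenspaces. So a general fiber consists of two reduced points, which are exchanged by $\sigma$. Therefore $Z/\sigma$ is rational over $K$, and hence over $F$.

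\smallskip
The proof of Theorem~\ref{thm.pos} is complete. \qed

\subsection{Genus $5$ with a rational marked point}
The next result is needed for the split case of Theorem~\ref{thm.neg}.

\begin{prop}\label{prop.five}
If $A$ has degree $m=12$ or $13$, then $M_{5,A\times F}$ is stably rational.
\end{prop}

\begin{proof}
Let $X$ parametrize a general curve $C$ with $D\simeq\Spec A$ and a further point $o$, together with a trivialization of $\omega|_D$ up to a scalar, where $\omega=\omega_C$. Then $X$ is rational over $M_{5,A\times F}$, of dimension $2m+12$.

As $D$ is general, $H^0(\omega^2(-D))=0$. We obtain subspaces $V=H^0(\omega(-o))$ and $V'=H^0(\omega)$ of $A$, of dimensions $4$ and $5$. The canonical curve is a smooth complete intersection of three quadrics, so no quadric containing it is singular at $o$. Hence $V\cdot V$ has dimension $10$, and $V\cdot V'=H^0(\omega^2(-o))$ has dimension $11$. Let $\Lambda\subset A^*$ be the annihilator of $V\cdot V'$. It has dimension $m-11$.

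We claim that multiplication $\Lambda\otimes V\to A^*$ is injective. By the residue theorem $\Lambda=H^0(N)$, where $N=\omega^{-1}(D+o)$ is a general line bundle of degree $m-7$. Our map is the composition
\[ H^0(N)\otimes H^0(\omega(-o))\to H^0(\cO(D))\to\cO(D)|_D . \]
The first arrow is clearly injective for $m=12$. For $m=13$, the base point free pencil trick identifies its kernel with the sections of $\omega(-o)\otimes N^{-1}$. This is a general bundle of degree $1$, so the kernel is again $0$. The image has dimension $4(m-11)<m-4=h^0(\cO(D))$, and it depends only on $C$, $o$ and the class of $D$. For general $D$ in that class, the image does not contain the section with divisor $D$. The claim follows.

So $V'$ lies in $\{w\in A\mid\Lambda(Vw)=0\}$, a space of dimension $44-3m$. Now choose successively $V\in\Gr(4,A)$, a hyperplane $\Lambda$ in the annihilator of $V\cdot V$, and $V'\supset V$ in the space just described. Subject to the open conditions verified above, these triples form a rational variety $Y$ of dimension
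\[ 4(m-4)+(m-11)+(39-3m)=2m+12. \]
The map $X\to Y$ is birational. Indeed, $V'$ gives $D\subset\bbP^4$ and the trivialization, the quadrics through $D$ cut out $C$, and $V$ gives $o$.
\end{proof}

\section{Proof of Theorem~\ref{thm.neg}: the overall strategy}\label{sect.strategy}

Extend the $2$-adic valuation of $\bbQ$ to a valuation $v$ of $\overline k$ with value group $\bbQ$. Its residue field $k_0$ is algebraically closed of characteristic $2$. From now on, $F$ is the completion of $\overline k(t_1,\dots,t_5)$ for the Gauss valuation, and $O$ is its valuation ring. Put
\[ \kappa=k_0(t_1,\dots,t_5),\qquad \Omega=\kappa^{1/2}=k_0(\sqrt{t_1},\dots,\sqrt{t_5}). \]
Thus $\kappa$ is the residue field of $F$, and the square-free monomials in the $\sqrt{t_i}$ form a basis of $\Omega$ over $\kappa$. We give $F(t)$ the Gauss valuation, with residue field $\kappa(t)$. The reduction maps on $\bbP^N(F)$ and $\bbP^N(F(t))$ are denoted by $\spe$.

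Since $F\supset\overline{\bbQ}$, the six split spaces in Theorem~\ref{thm.neg} are stably rational over $F$, by \cite{bel,cf} and Proposition~\ref{prop.five}. We have to construct the twisted forms.

We will often use a consequence of the implicit function theorem: if $X$ is a smooth irreducible $F$-variety, then every non-empty $v$-adically open subset of $X(F)$ is Zariski dense. Our obstruction is an elementary case of the specialization of $R$-equivalence, for which see~\cite{kollar}.

\begin{lem}\label{lem.sp}
Let $X$ be a smooth retract rational $F$-variety and $\phi\colon X\to\bbP^N$ a morphism. Suppose that $\spe\circ\,\phi$ is not constant on $X(F)$, and let $\zeta$ be one of its values. Then there is a point $P\in X(F(t))$ such that $\spe\phi(P)\in\bbP^N(\kappa(t))$ is non-constant and takes the value $\zeta$ at $t=0$.
\end{lem}

\begin{proof}
The map $\spe\circ\,\phi$ is locally constant on $X(F)$. So every dense open subset of $X$ contains $F$-points $P_0,P_\infty$ with $\spe\phi(P_0)=\zeta\neq\spe\phi(P_\infty)$. By retract rationality, two such points are the values at $t=0$ and $t=\infty$ of some $P\in X(F(t))$.

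Choose coordinates over $O$ with $\zeta=(1:0:\dots:0)$, and write $\phi(P)=(f_0:\dots:f_N)$ with coprime $f_j\in F[t]$. For $r\in\mathbb R$ put
\[ v_r\Big(\sum c_it^i\Big)=\min_i\,(v(c_i)+ir),\qquad \psi(r)=\min_{j\geqslant1}v_r(f_j)-v_r(f_0). \]
The function $\psi$ is continuous and piecewise linear, with rational coefficients. The condition on $P_0$ gives $\psi(r)>0$ for $r\gg0$. The condition on $P_\infty$ gives $\psi(r)\leqslant0$ for $r\ll0$. So $\psi$ has a largest zero, and this zero is rational. After multiplying $t$ by a constant, we may assume that it is $0$.

Scale the $f_j$ so that $v_0(f_0)=0$. Then all $f_j$ lie in $O[t]$, and $\bar f_j\neq0$ for some $j\geqslant1$. If $\bar f_j\neq0$, then $v_r(f_j)=r\operatorname{ord}_0\bar f_j$ for small $r>0$. Since $\psi(r)>0$ for $r>0$, every $\bar f_j/\bar f_0$ with $j\geqslant1$ vanishes at $t=0$.
\end{proof}

In view of Lemma~\ref{lem.sp}, Theorem~\ref{thm.neg} follows from the next statement.

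\begin{lem}\label{lem.rigid}
For each pair $(g,n)$ in Theorem~\ref{thm.neg} there are an \'etale algebra $A$ of degree $n$, an open subset $X\subset M^\circ_{g,A}$, a morphism $\phi\colon X\to\bbP^N$ and a point $P_*\in X(F)$ such that the following hold, with $\zeta=\spe\phi(P_*)$.

\smallskip
{\rm (a)} The map $\spe\circ\,\phi$ is not constant on $X(F)$.

\smallskip
{\rm (b)} If $P\in X(F(t))$ and $\spe\phi(P)$ takes the value $\zeta$ at $t=0$, then $\spe\phi(P)$ is constant.
\end{lem}

We now record three ingredients that are common to all cases.

\subsection{The algebras}
Call a finite extension $L/F$ \emph{admissible} if its residue field $\overline L$ has degree $[L:F]$ over $\kappa$ and lies in $\Omega$. For such an $L$ we fix a basis which contains $1$ and reduces to a basis of $\overline L$. An element of $L$ or $L(t)$ is integral exactly when its coordinates in this basis are. Our algebras $A$ will be products of admissible fields $L_i$.

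\subsection{Moving one point}\label{sect.move}
For our pairs $n+1>2g+2$. So a curve with $n+1$ marked points has no automorphisms, and $M_{g,A\times F}$ is smooth. If $C$ is a curve with an $F$-point, then $F$-points are Zariski dense in every Weil restriction $R_{L/F}C$. Hence $M_{g,A\times F}$ has an $F$-point, and therefore a dense set of them.

It follows that every dense open $X\subset M^\circ_{g,A}$ has an $F$-point $(C,p)$ with $C(F)$ infinite. Given $o\in C(F)$ and an index $i$, we can replace $p_i$ by points of $C(L_i)$ arbitrarily close to $o$ without leaving $X$. This will prove part (a).

\subsection{Odd parts}\label{sect.odd}
Call a monomial \emph{even} if it is a square, and \emph{odd} otherwise. Let $p_i(t)$ be points with coordinates in $\overline L_i(t)$, regular at $t=0$. On the $\kappa(t)$-span of a finite set of odd monomials consider the linear map
\[ \rho_t\colon q\longmapsto\big(q(p_i(t))\big)_i\in\bigoplus_i\overline L_i(t)/\kappa(t), \]
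and let $\rho_0$ be its value at $t=0$. Then $\dim\ker\rho_t\leqslant\dim\ker\rho_0$.

All squares of $\overline L_i(t)$ lie in $\kappa(t)$. So if a polynomial over $\kappa(t)$ vanishes at all the $p_i(t)$, its odd part lies in $\ker\rho_t$. In particular, if $\rho_0$ is injective, the polynomial is even. This is the source of the rigidity in part (b).

\section{Proof of Lemma~\ref{lem.rigid} for $(1,10)$ and $(2,12)$}\label{sect.12}

Let $g=1$ or $2$. Rename the five variables $a,b,c,d,e$, and let $\alpha,\beta,\gamma,\xi,\varepsilon$ be their square roots in $\Omega$. Put
\[ R(x)=\frac{c\,(x^2-a)(x^2-e)}{(x^2-b)^{g-1}},\qquad G(x)=\frac{\gamma\,(x+\alpha)(x+\varepsilon)}{(x+\beta)^{g-1}}, \]
so that $R$ reduces to $G^2$. The smooth projective curve $y^2=R(x)$ has genus $g$. Mark points $p_1,\dots,p_4$ on it over $x=\sqrt a,\,0,\,1,\,\sqrt d$. They reduce to $(\xi_i,G(\xi_i))$, where
\[ (\xi_1,\xi_2,\xi_3,\xi_4)=(\alpha,0,1,\xi). \]
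Their fields of definition $L_1,\dots,L_4$ are admissible, of degrees $2,2,2,4$. If $g=2$, mark also the Weierstrass point $p_0$ over $x=\sqrt b$, with $L_0=F(\sqrt b)$. This defines $A$, of degree $8+2g$, and the point $P_*$. Put $\eta=y(p_2)=\sqrt{R(0)}$.

\subsection{Normal forms}
Let $(C,p)$ be a curve marked by $A$, over a field $K\supset F$. Under open conditions, all satisfied by $P_*$, we define functions $x,y$ on $C$.

\smallskip
\emph{Genus $1$.} Require that $D_1$ and $D_2$ are not linearly equivalent. There is a unique $u\in H^0(\cO(D_2))$ with $u(p_1)=1/\sqrt a$. Put $x=1/u$, and let $H$ be its polar divisor. Restriction from $H^0(\cO(2H))$ to $D_1+D_2$ is bijective. So there is a unique $y\in H^0(\cO(2H))$ for which
\begin{equation}\label{e.norm1}
p_1=(\sqrt a,0),\qquad p_2=(0,\eta).
\end{equation}
It is not a function of $x$, since it separates the two points of $D_2$.

\smallskip
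\emph{Genus $2$.} Require that $D_0$ is not a canonical divisor. Then $\omega_C(D_0)$ maps $C$ birationally onto a plane quartic with a node $o$, whose branches correspond to the points of $D_0$. Let $\ell_1,\ell_2$ be the lines spanned by $D_1,D_2$. Require that $\ell_1\neq\ell_2$, that $o\notin\ell_1$, and that $\ell_1\cap\ell_2$ lies on neither tangent at $o$. Choose affine coordinates in which the lines through $o$ are $x=\mathrm{const}$, the tangent to the branch $p_0$ is $x=\sqrt b$, the line $\ell_1$ is $y=0$, and $\ell_1\cap\ell_2$ is the origin. They are unique up to scaling $y$. Require that $p_2$ is a finite point, and scale $y$ so that
\begin{equation}\label{e.norm2}
y(p_1)=0,\qquad y(p_2)\in\eta+K,\qquad x(p_2)\in K\cdot y(p_2).
\end{equation}

\smallskip
In both cases $x$ and $y$ generate the function field of $C$ and satisfy an equation
\begin{equation}\label{e.curve}
(x^2-b)^{g-1}y^2+h(x)y+f(x)=0,\qquad\deg h\leqslant3,\quad\deg f\leqslant4 .
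\end{equation}
They are uniquely determined, so $(C,p)$ has no automorphisms. For $P_*$ they are the original coordinates.

Let $X$ be the open set where the above requirements hold and $p_1,\dots,p_4$ are finite points. Let $\phi\colon X\to\bbA^{20}\subset\bbP^{20}$ list the coordinates of $x(p_i)$ and $y(p_i)$ in the bases of the $L_i$, for $1\leqslant i\leqslant4$.

\subsection{Proof of (a)}
The functions $x,y$ do not depend on $p_3$. Move $p_3$ close to a finite $F$-point, as in Section~\ref{sect.move}. Then $y(p_3)$ is close to an element of $F$, so it cannot reduce to $G(1)\notin\kappa$.

\subsection{Proof of (b)}
Reducing $P$ gives points $(x_i(t),y_i(t))$ over $\overline L_i(t)$, equal to $(\xi_i,G(\xi_i))$ at $t=0$. Scale the equation~\eqref{e.curve} of $P$ and reduce it. We get a non-zero polynomial
\[ c_0(x^2+b)^{g-1}y^2+h(x)y+f(x) \]
over $\kappa(t)$ which vanishes at these points. Its odd part has the shape $h(x)y+f_1x+f_3x^3$.

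The map $\rho_0$ is injective on polynomials of this shape. Indeed, $1$ and $G(\xi)$ are independent over $\kappa(\xi)$, so the fourth point imposes $h(\xi)=0$ and $f_1+f_3d=0$. The first point imposes $f_1+f_3a=0$, and the other two impose $h(0)=h(1)=0$. Hence $f_1=f_3=0$. Also $h$ is divisible by $x(x+1)(x^2+d)$, so $h=0$.

Our polynomial is therefore even. So the $4\times4$ matrix with rows
\[ \big((x_i(t)+\beta)^{g-1}y_i(t),\ 1,\ x_i(t),\ x_i(t)^2\big) \]
becomes singular when its entries are squared. In characteristic $2$ this means that it is singular. Since $(x+\beta)^{g-1}G(x)$ is a quadratic polynomial, we may replace $y_i(t)$ by $y_i(t)+G(x_i(t))$. Expanding along the first column gives
\begin{equation}\label{e.rel}
\sum_{i=1}^4\frac{(x_i(t)+\beta)^{g-1}\big(y_i(t)+G(x_i(t))\big)}{\prod_{j\neq i}(x_i(t)+x_j(t))}=0 .
\end{equation}

Suppose that the points are not constant. Let $t^\nu$ be the lowest positive power of $t$ in their Taylor series. Let $\dot x_i,\dot y_i\in\overline L_i$ be the coefficients of $t^\nu$, which are not all zero. By \eqref{e.norm1} and \eqref{e.norm2}, $\dot y_1=0$.

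Put $\kappa'=\kappa(\xi)$ and $w=\dot x_1/\prod_{j\geqslant2}(\alpha+\xi_j)\in\kappa'(\alpha)$. For $i=2,3,4$, let $d_i\in\kappa'$ be the product of the $\xi_i+\xi_j$ with $j\in\{2,3,4\}\setminus\{i\}$, and write
\[ \dot y_i/d_i=u_i+v_i\,G(\xi_i),\qquad \dot x_i/d_i=v_i'+u_i'/G(\xi_i),\qquad u_i,v_i,u_i',v_i'\in\kappa'. \]
The normalizations give $v_2=v_2'=0$. For $g=1$ they also give $u_2=u_2'=w=0$. Finally, put
\[ m_i=\frac{(\xi_i+\beta)^{g-1}}{\xi_i+\alpha},\qquad \Lambda_i=\frac{G'(\xi_i)}{G(\xi_i)}=\frac1{\xi_i+\alpha}+\frac1{\xi_i+\varepsilon}+\frac{g-1}{\xi_i+\beta}. \]
The square-free monomials in $\alpha,\beta,\gamma,\varepsilon$ form a basis of $\Omega$ over $\kappa'$. Take the coefficient of $t^\nu$ in~\eqref{e.rel}, and separate the terms without and with $\gamma$:
\begin{gather}
\sum_{i=2}^4m_i\,(u_i+u_i'\Lambda_i)=0,\label{e.I}\\
(\alpha+\varepsilon)\,w+\sum_{i=3}^4(\xi_i+\varepsilon)(v_i+v_i'\Lambda_i)=0.\label{e.II}
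\end{gather}

Up to a factor in $\kappa'^*$, the element $m_i$ equals $(\xi_i+\alpha)(\xi_i+\beta)^{g-1}$. By Vandermonde, $m_3,m_4$ are independent over $\kappa'$ when $g=1$, and $m_2,m_3,m_4$ are independent when $g=2$. The coefficient of $\varepsilon$ in~\eqref{e.I} is $\sum m_iu_i'/(\xi_i^2+e)$. So all $u_i'$ vanish, and then so do all $u_i$.

Now consider~\eqref{e.II}. If $g=2$, the coefficient of $\beta$ is $\sum_{i=3}^4(\xi_i+\varepsilon)v_i'/(\xi_i^2+b)$, so $v_3'=v_4'=0$. In this case put $w'=w$. If $g=1$, then $(\xi_i+\varepsilon)\Lambda_i=(\alpha+\varepsilon)m_i$, and we put $w'=v_3'm_3+v_4'm_4$. In both cases $w'\in\kappa'(\alpha)$ and
\[ (\alpha+\varepsilon)\,w'+(1+\varepsilon)\,v_3+(\xi+\varepsilon)\,v_4=0. \]
Thus $w'=v_3+v_4$ and $\alpha w'=v_3+\xi v_4$ both lie in $\kappa'$. This forces $w'=0$ and $v_3=v_4=0$. Hence $w$ and all $v_i'$ vanish as well. So all $\dot x_i$ and $\dot y_i$ are zero, a contradiction. \qed

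\section{Proof of Lemma~\ref{lem.rigid} for $(4,10)$, $(4,12)$ and $(4,14)$}\label{sect.4}

We start with $n=10$. Name four of the variables $a_1,a_2,b_1,b_2$, and define $a_3$ by
\[ a_1b_1+a_2b_2+a_3b_1b_2=1 . \]
Let $\alpha_i,\beta_j\in\Omega$ be the square roots of the reductions of $a_i,b_j$. Put
\[ L_i=F(\sqrt{a_i}),\quad L=L_1\times L_2\times L_3,\quad B=F(\sqrt{b_1},\sqrt{b_2}),\quad A=L\times B. \]
No $\alpha_i$ lies in $\overline B=\kappa(\beta_1,\beta_2)$. Hence $L_i$, $B$ and $B\otimes L_i$ are admissible fields.

Let $e_0,\dots,e_3$ be the standard basis of $F^4$. The smooth quadric $Q$ given by $x_0^2=a_1x_1^2+a_2x_2^2+a_3x_3^2$ contains the points
\begin{equation}\label{e.pts4}
p_i=\sqrt{a_i}\,e_0+e_i\quad(i=1,2,3),\qquad p_4=(1,\sqrt{b_1},\sqrt{b_2},\sqrt{b_1}\sqrt{b_2}).
\end{equation}

\subsection{The map $\phi$}
Let $X\subset M^\circ_{4,A}$ consist of the non-hyperelliptic curves for which, in the canonical embedding, the four points of $D_4$ span a tetrahedron whose faces contain no other marked point. For such a curve, choose coordinates in which $p_4$ is as in~\eqref{e.pts4}.

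The coordinates of $p_4$ form an $O$-basis of the valuation ring $O_B$. They identify $O^4$ with the dual of $O_B$, which is a free $O_B$-module of rank one. So we may identify $O^4$ with $O_B$ in such a way that the stabilizer in $\GL_4$ of the point $p_4$ is $B^*$, acting by multiplication. The other three marked points then give an element $z=(z_1,z_2,z_3)$ of $(B\otimes L)^*$. It is well defined up to the $9$-dimensional group $T$ of invertible pure tensors.

Let $J$ be the space of quadratic forms on $O_B\otimes O_L$ spanned by the $2\times2$ minors. They cut out the cone of pure tensors. Define
\[ \phi(z)=\{\,q(z^{-1}\,\cdot\,)\mid q\in J\,\}. \]
This is a point of a Grassmannian, which we embed in $\bbP^N$. The formula defines a $T$-invariant morphism over $O$ on the group scheme of units of $O_B\otimes O_L$. It therefore induces $\phi\colon X\to\bbP^N$. Over any field, $\phi(z)=\phi(z')$ implies that $z'/z$ is a pure tensor, that is, $z'\in Tz$.

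Each $\overline B\otimes\overline L_i$ is a field. So for a point of $X$ over $F$ or $F(t)$ we can scale each $z_i$ to be a unit, and then $\spe\phi(z)=\phi(\bar z)$.

By Lemma~\ref{lem.interp}, a general $F$-point of $R_{A/F}Q$ lies on a curve defining a point of $X(F)$. Choose such a point very close to~\eqref{e.pts4}, and call the marked curve $P_*$. A matrix congruent to the identity brings its fourth point back to $p_4$. So for $P_*$ we have $\bar z=z_*:=(\bar p_1,\bar p_2,\bar p_3)$, where $\bar p_i=\alpha_ie_0+e_i$.

\subsection{Proof of (a)}
Move the third marked point close to an $F$-point. Then $\bar z_3$ is a pure tensor in $\overline B\otimes\overline L_3$, whereas $\bar p_3$ is not. Hence $\bar z\notin Tz_*$.

\subsection{Proof of (b)}
Let $z(t)$ be the reduction of the element $z$ attached to $P$. Multiply each $z_i(t)$ by a power of $t$, so that it is regular and non-zero at $t=0$. Then $z(0)$ is invertible and $\phi(z(0))=\zeta$. After multiplying by an element of $T(\kappa)$, we may assume that $z(0)=z_*$.

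The canonical curve of $P$ lies on a quadric. Hence a non-zero quadratic form $\sum_{i\leqslant j} q_{ij}x_ix_j$ over $\kappa(t)$ vanishes at $z_1(t),z_2(t),z_3(t)$ and $\bar p_4$. The kernel of $\rho_0$ is defined by
\begin{gather*}
q_{01}=q_{02}=q_{03}=0,\\
q_{01}+b_2q_{23}=q_{02}+b_1q_{13}=q_{03}+q_{12}=0,
\end{gather*}
so it is zero. The form is therefore diagonal. Taking the square root of a determinant, as before, we get
\begin{equation}\label{e.det}
\det\big(z_1(t),z_2(t),z_3(t),\bar p_4\big)=0\quad\text{in }\Omega(t).
\end{equation}
This equation is invariant under $T$.

We linearize~\eqref{e.det} at $z_*$. The vectors $\bar p_1,\bar p_2,\bar p_3$ form a basis of the kernel of $\ell=x_0+\alpha_1x_1+\alpha_2x_2+\alpha_3x_3$, and $\bar p_4=\beta_1\bar p_1+\beta_2\bar p_2+\beta_1\beta_2\bar p_3$. So the linearization is the $\kappa$-linear map
\begin{gather*}
\Phi\colon\overline L_1^{\,4}\oplus\overline L_2^{\,4}\oplus\overline L_3^{\,4}\to\Omega,\\
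\Phi(v_1,v_2,v_3)=\beta_1\ell(v_1)+\beta_2\ell(v_2)+\beta_1\beta_2\ell(v_3).
\end{gather*}
We claim that $\Phi$ has rank at least $15$. For a $4\times4$ matrix $N$ over $\kappa$, the choice $v_i=N\bar p_i$ gives $\ell(N\bar p_4)$, and $N\bar p_4$ runs through $\overline B^{\,4}$. So the image contains the $12$-dimensional space $\overline B+\overline B\alpha_1+\overline B\alpha_2$. Modulo this space, the vectors
\[ (\alpha_1e_2,0,0),\qquad(0,\alpha_2e_1,0),\qquad(\alpha_1e_3,0,0) \]
map to $\beta_1\alpha_1\alpha_2$, $\beta_2\alpha_1\alpha_2$ and $\alpha_1\alpha_2$. For the last one we use $\beta_1\beta_2\alpha_3=1+\alpha_1\beta_1+\alpha_2\beta_2$. This proves the claim.

Thus $\dim\ker\Phi\leqslant24-15=9$. So $\ker\Phi$ equals the $9$-dimensional tangent space $(\overline B\otimes1+1\otimes\overline L)z_*$ of the orbit $Tz_*$.

Suppose that a power series solution of~\eqref{e.det} has the form $z_*+t^\nu v+\cdots$ with $\nu\geqslant1$. Then $v\in\ker\Phi$, say $v=(b\otimes1+1\otimes l)z_*$. Dividing by $(1+t^\nu b)\otimes(1+t^\nu l)$ gives a solution congruent to $z_*$ modulo $t^{\nu+1}$, with the same value of $\phi$. By induction, $\phi(z(t))\equiv\zeta$ modulo every power of $t$. This proves (b).

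\subsection{The cases $n=12,14$}
Replace $A$ by $A\times L_1$ or $A\times L_1\times L_1$. Replace $X$ by its preimage under the map forgetting the new points, and compose $\phi$ with this map. Every $F$-point $(C,p)$ of the old $X$ lifts, because $R_{L_1/F}C$ has an $F$-point and hence a dense set of them. So (a) and (b) continue to hold. \qed

\section{Proof of Lemma~\ref{lem.rigid} for $(5,14)$}\label{sect.5}

Name three of the variables $a_1,a_2,a_3$, with square roots $\alpha_i\in\Omega$, and put $L_i=F(\sqrt{a_i})$. In $\bbP^4$, with coordinates $(x_1:x_2:x_3:y_1:y_2)$, consider the points
\begin{equation}\label{e.pts5}
\begin{gathered}
p_1=(1:0:0:\sqrt{a_1}:0),\qquad p_2=(0:1:0:0:\sqrt{a_2}),\\
p_3=(0:0:1:-\sqrt{a_3}:-\sqrt{a_3}).
\end{gathered}
\end{equation}
Together with their conjugates, they are six points in linearly general position. They lie on the quadrics
\[ Q_0=y_1(x_2-x_3)-y_2(x_1-x_3),\qquad Q_j=y_j^2-a_jx_j^2-a_3x_3^2\quad(j=1,2). \]
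The cone $Q_0$ is smooth away from $(1:1:1:0:0)$, and the ideal of the six points is generated by quadrics. By Bertini's theorem we can choose quadrics $Q_1',Q_2'$ over $O$ through the six points, with the same reductions as $Q_1,Q_2$, such that $C_*=Q_0\cap Q_1'\cap Q_2'$ is a smooth curve. It is a canonical curve of genus $5$.

For $s=0,1$, the cone $Q_0$ contains the plane $\Pi_s$ given by $y_j=s(x_j-x_3)$, $j=1,2$. The reduction of $Q_j$ is the square of
\begin{equation}\label{e.lj}
\ell_j=\big(y_j+s(x_j+x_3)\big)+(\alpha_j+s)x_j+(\alpha_3+s)x_3 .
\end{equation}
On the reduction of $\Pi_s$, the forms $\ell_1,\ell_2$ have a single common zero $\bar p_{4+s}$, given by
\[ x_3=1,\qquad x_j=r_{sj}:=\frac{\alpha_3+s}{\alpha_j+s}\quad(j=1,2). \]
Its field of definition $\kappa(r_{s1},r_{s2})$ has degree $4$ over $\kappa$ and does not contain $\alpha_3+s$.

The scheme $\Pi_s\cap Q_1'\cap Q_2'\subset C_*$ is finite of degree $4$, and each of its geometric points reduces to $\bar p_{4+s}$. So it is a single closed point $p_{4+s}$, whose field $L_{4+s}$ is admissible of degree $4$. We put $A=L_1\times\dots\times L_5$ and $P_*=(C_*,p_1,\dots,p_5)$.

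\subsection{The map $\phi$}
Consider the non-hyperelliptic marked curves for which the six points of $D_1+D_2+D_3$ are in linearly general position in the canonical embedding. Such a curve has unique projective coordinates in which~\eqref{e.pts5} holds. In particular, it has no automorphisms.

Let $X$ be the open set where, in addition, $x_3\neq0$ at $p_4$ and $p_5$. Let $\phi\colon X\to\bbA^{32}\subset\bbP^{32}$ list the affine coordinates of $p_4$ and $p_5$ in the bases of $L_4$ and $L_5$.

\subsection{Proof of (a)}
Move $p_5$ close to an $F$-point with $x_3\neq0$. It then cannot reduce to $\bar p_5$, which is not defined over $\kappa$.

\subsection{Proof of (b)}
Reducing $P$ gives points $p_{4+s}(t)$ over $\overline L_{4+s}(t)$, equal to $\bar p_{4+s}$ at $t=0$. The quadrics containing the canonical curve of $P$ reduce to a $3$-dimensional space $W$ of quadrics over $\kappa(t)$. They vanish at $\bar p_1,\bar p_2,\bar p_3$, $p_4(t)$ and $p_5(t)$.

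We compute $\ker\rho_0$. The conditions at $\bar p_1,\dots,\bar p_4$ leave the odd quadrics
\[ c_1\,x_2y_1+c_2\,x_1y_2+c_3\,x_3(y_1+y_2)+c_4\,y_1y_2 . \]
The condition at $\bar p_5$ says that the restriction to $\Pi_1$ has no terms $x_1x_2$, $x_1x_3$, $x_2x_3$. This gives
\[ c_1+c_2+c_4=c_2+c_3+c_4=c_1+c_3+c_4=0, \]
so $c_4=0$ and $c_1=c_2=c_3$. Thus $\dim\ker\rho_0=1$. By Section~\ref{sect.odd}, $W$ contains a $2$-dimensional space of diagonal quadrics.

The diagonal quadrics through $\bar p_1,\bar p_2,\bar p_3$ are spanned by $\ell_1^2$ and $\ell_2^2$. Hence $\ell_1$ and $\ell_2$ vanish at $p_{4+s}(t)$. By~\eqref{e.lj}, the coordinates of this point, with $x_3=1$, satisfy
\[ y_j+s(x_j+1)=(\alpha_3+s)\,(x_j/r_{sj}+1),\qquad j=1,2. \]
The left side and the last factor lie in $\overline L_{4+s}(t)$, and $\alpha_3+s$ does not. So both vanish, and $p_{4+s}(t)=\bar p_{4+s}$ is constant.

This finishes the proof of Lemma~\ref{lem.rigid}, and with it the proof of Theorem~\ref{thm.neg}. \qed

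\begin{thebibliography}{99}

\bibitem{atiyah} M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957).

\bibitem{bcf} E.~Ballico, G.~Casnati and C.~Fontanari, \emph{On the birational geometry of moduli spaces of pointed curves}, arXiv:math/0701475.

\bibitem{bel} P.~Belorousski, \emph{Chow rings of moduli spaces of pointed elliptic curves}, Ph.D. thesis, University of Chicago, 1998.

\bibitem{cf} G.~Casnati and C.~Fontanari, \emph{On the rationality of moduli spaces of pointed curves}, J. London Math. Soc. (2) \textbf{75} (2007), arXiv:math/0504249.

\bibitem{dp} R.~de Preter, \emph{The Kodaira classification of the moduli space of pointed curves in genus $3$}, arXiv:2506.23812.

\bibitem{dr} A.~Duncan and Z.~Reichstein, \emph{Versality of algebraic group actions and rational points on twisted varieties}, J. Algebraic Geom. \textbf{24} (2015), arXiv:1109.6093.

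\bibitem{ep} D.~Eisenbud and S.~Popescu, \emph{The projective geometry of the Gale transform}, J. Algebra \textbf{230} (2000).

\bibitem{fm} B.~Fantechi and A.~Massarenti, \emph{On the rigidity of moduli of curves in arbitrary characteristic}, Int. Math. Res. Not. (2017).

\bibitem{fhr} M.~Florence, N.~Hoffmann and Z.~Reichstein, \emph{On the rationality problem for forms of moduli spaces of stable marked curves of positive genus}, arXiv:1709.05696.

\bibitem{fr} M.~Florence and Z.~Reichstein, \emph{The rationality problem for forms of $\overline{M}_{0,n}$}, arXiv:1709.05698.

\bibitem{gp} F.~J. Gallego and B.~P. Purnaprajna, \emph{Normal presentation on elliptic ruled surfaces}, J. Algebra \textbf{186} (1996), arXiv:alg-geom/9511013.

\bibitem{htz} B.~Hassett, Yu.~Tschinkel and Z.~Zhang, \emph{Rationality of forms of $\overline{\mathcal M}_{0,n}$}, arXiv:2402.03062.

\bibitem{kollar} J.~Koll\'ar, \emph{Specialization of zero cycles}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004).

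\bibitem{lp} Y.~Lekili and A.~Polishchuk, \emph{A modular compactification of $\mathcal M_{1,n}$ from $A_\infty$-structures}, J. Reine Angew. Math. \textbf{755} (2019), arXiv:1408.0611.

\bibitem{logan} A.~Logan, \emph{The Kodaira dimension of moduli spaces of curves with marked points}, Amer. J. Math. \textbf{125} (2003).

\bibitem{mas} A.~Massarenti, \emph{The automorphism group of $\overline{M}_{g,n}$}, J. London Math. Soc. (2) \textbf{89} (2014).

\bibitem{schwarz} I.~Schwarz, \emph{Birational geometry of moduli spaces of pointed curves}, arXiv:2101.06776.

\bibitem{sb} N.~I. Shepherd-Barron, \emph{Invariant theory for $S_5$ and the rationality of $M_6$}, Compositio Math. \textbf{70} (1989).

\bibitem{sd} H.~P.~F. Swinnerton-Dyer, \emph{Rational points on del Pezzo surfaces of degree $5$}, in: Algebraic Geometry, Oslo 1970, Wolters-Noordhoff, 1972.

\end{thebibliography}

\end{document}
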